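\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\UU}{\mathscr U}
\newcommand{\LL}{\mathscr L}
\newcommand{\Ls}{\mathsf L}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\dv}{div}
\renewcommand{\setminus}{\smallsetminus}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}

\title[Unions of sets of lengths in higher dimension]{Unions of sets of lengths in dimension at least two \\ with applications to polynomial rings}
\author{Claude}
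\date{Autonomous unpublished manuscript}

\keywords{Elasticity; finitely generated domains; non-unique factorization; polynomial rings; sets of distances; structure theorems; unions of sets of lengths.}

\begin{abstract}
Let $R$ be an atomic domain, and let $\UU_k$ be the set of all $\ell$ for which some product of $k$ atoms of $R$ is also a product of $\ell$ atoms. Under various finiteness conditions, the sets $\UU_k$ are known to be almost arithmetic progressions for large $k$. We show that, for the basic classes of rings of dimension at least two, no such condition is needed and there are no irregularities.

More precisely, every $\UU_k$ is an interval if $R$ is a polynomial ring in at least two variables over an arbitrary domain; a countably generated complex algebra of transcendence degree at least two; or a finitely generated domain of dimension at least two over $\Z$ or a perfect field, with arbitrary singularities. If such a ring is Mori (e.g., Noetherian), then its set of distances is an interval too. On the other hand, the endpoints of the unions need not behave periodically: For every real $\alpha\ge2$, we construct a polynomial ring with $\max\UU_k=\lfloor k\alpha\rfloor$ for all $k\ge2$.

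The main tools are an interpolation between two factorizations by means of linear polynomials, and the fact that rings in the first two classes acquire no new sets of lengths when a variable is adjoined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An element of an integral domain may have factorizations into atoms (that is, irreducible elements) of several different lengths, and a large part of factorization theory is concerned with the patterns these lengths can form. The standard approach is to forget the addition, pass to a simpler monoid with the same arithmetic, and study the latter by combinatorial means \cite{GHK}. This requires a good grasp of the ideal theory of the ring. In the present paper we keep the addition, and this will allow us to deal with rings about whose ideal theory nothing is assumed.

Let $R$ be an atomic domain. For $k\in\N^+$, the \emph{union of sets of lengths} $\UU_k(R)$ consists of all $\ell\in\N^+$ such that some product of $k$ atoms equals a product of $\ell$ atoms. We write $\rho_k(R)$ for its supremum, and $\Delta(R)$ for the \emph{set of distances} of $R$ (see \S\,\ref{sec:generalities}). The \emph{Structure Theorem for Unions} is said to hold if, for all large $k$, the sets $\UU_k(R)$ are arithmetic progressions with a common difference, apart from gaps at bounded distance from their ends.

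This property can fail, even for Krull monoids \cite{FGKT}, and the known general criteria for it are finiteness conditions. Thus, building on \cite{FGKT}, Tringali \cite[Theorems 1.1 and 1.2]{Tr} derived it from bounds on the increments of $\inf \UU_k$ and $\sup\UU_k$, and proved that the gaps recur periodically if the elasticity is accepted. The best possible behaviour, namely that all unions are intervals, was established by Freeze and Geroldinger \cite{FG} for Krull monoids with a prime divisor in each class, and Geroldinger and Yuan \cite{GY} proved that the set of distances of such a monoid is an interval. There are extensions to certain seminormal weakly Krull monoids \cite{GKR,GZ} and to certain weakly Krull affine semigroup rings \cite{CFW}. But there are orders in quadratic fields with $\min\Delta=2$ \cite{BGR,Re}, so neither result carries over to all finitely generated domains of dimension one.

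Our main result is that the situation changes completely in dimension two.

\begin{theorem}\label{th:main}
Let $R$ be an atomic domain of one of the following types.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a} $R$ is a polynomial ring in at least two variables over an arbitrary domain.
\item\label{b} $R=R_0\otimes_{F_0}F$, where $F_0\subseteq F$ are algebraically closed fields of characteristic zero, $F$ has infinite transcendence degree over $F_0$, and $R_0$ is an $F_0$-algebra of transcendence degree at least two.
\item\label{c} $R$ is finitely generated over $\Z$ or over a perfect field, and has Krull dimension at least two.
\end{enumerate}
Then $\UU_k(R)$ is an interval for every $k\in\N^+$. If, in addition, $R$ is a Mori domain \textup{(}as it always is in case \ref{c}\textup{)}, then $\Delta(R)=\llb1,\sup\Delta(R)\rrb$.
\end{theorem}

Type \ref{b} includes every countably generated complex algebra of transcendence degree at least two, see Examples \ref{exa:list}. For the statement on unions in cases \ref{a} and \ref{b}, the ring need not be integrally closed or satisfy any chain condition, and its sets of lengths may be infinite. In these two cases we also obtain an invariance principle and a dichotomy, which is decided by products of two atoms.

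\begin{theorem}\label{th:dichotomy}
Let $R$ be an atomic domain of type \ref{a} or \ref{b}, and set $N:=\rho_2(R)$.
\begin{enumerate}
\item $R$ and $R[Z]$ have the same system of sets of lengths. In particular, if $D[X_1,X_2]$ is atomic, then the system of sets of lengths of $D[X_1,\ldots,X_n]$ is the same for all $n\ge2$.
\item If $N=\infty$, then $\UU_k(R)=\N_{\ge2}$ for all $k\ge2$.
\item If $N<\infty$, then $\rho_{k+1}(R)\le(N-1)\rho_k(R)+1<\infty$ for all $k\in\N^+$, and $\Delta(R)$ is finite.
\end{enumerate}
\end{theorem}

One might suspect that polynomial rings merely imitate Krull domains with a prime divisor in each class, whose elasticity is infinite or lies in $\frac12\Z$. This is far from true.

\begin{theorem}\label{th:realization}
Let $\alpha$ be a real number such that $\alpha\ge2$ or $\alpha=2-1/n$ for some $n\in\N^+$. There is an integrally closed local domain $D$ such that every polynomial ring $R$ over $D$ is atomic and has elasticity $\alpha$. If $R$ has at least two variables, then
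$$
\UU_k(R)=\bigl\llb\max(2,\lceil k/\alpha\rceil),\ \lfloor k\alpha\rfloor\bigr\rrb,\quad\text{for all }k\ge2.
$$
By contrast, no atomic domain of type \ref{a} or \ref{b} has elasticity strictly between $1$ and $3/2$.
\end{theorem}

For comparison, every real number $\ge1$ is the elasticity of a Dedekind domain \cite{AA}. For earlier work on the elasticity of polynomial rings, see \cite{BC} and references therein.

Cases \ref{a} and \ref{b} will be derived from general results on what we call stable domains, which are the subject of \S\,\ref{sec:stable} and \S\,\ref{sec:polynomial}. The use of linear polynomials to detect common divisors is classical, see \cite{Ro}; the new point is Proposition \ref{prop:interpolation}. Case \ref{c} is treated in \S\,\ref{sec:fg} by adapting the merging of prime divisors from \cite{FG,GY}, in the setting studied by Kainrath \cite{Ka2,Ka3}. Theorem \ref{th:realization} is proved in \S\,\ref{sec:realization}. We have not been able to decide whether one variable suffices in case \ref{a}.

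\subsection{Generalities}\label{sec:generalities}
Domains are commutative. We use $\N$ for the non-negative and $\N^+$ for the positive integers, and an \emph{interval} is a set $\llb a,b\rrb:=\{x\in\Z:a\le x\le b\}$, where $b=\infty$ is allowed. We agree that $\sup\varnothing:=0$.

Let $R$ be a domain, $R^\bullet$ its monoid of non-zero elements, and $R^\times$ its group of units. The \emph{set of lengths} $\Ls(x)=\Ls_R(x)$ of a non-unit $x\in R^\bullet$ is the set of all $k$ such that $x$ is a product of $k$ atoms; for a unit, we put $\Ls(x):=\{0\}$. We call $R$ \emph{atomic} if no $\Ls(x)$ is empty, and $\LL(R):=\{\Ls(x):x\in R^\bullet\}$ the \emph{system of sets of lengths} of $R$. The set $\Delta(R)$ consists of the differences between consecutive elements of the members of $\LL(R)$, and the \emph{elasticity} of $R$ is $\sup_k\rho_k(R)/k$. We drop $R$ from the notation when it is understood.

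A \emph{proper divisor} of $x$ is a divisor not associated with $x$. A domain is \emph{Mori} if it satisfies the ascending chain condition on divisorial ideals. The letter $Z$ always denotes an indeterminate; note that an element of $R^\bullet$ has the same divisors, and hence the same set of lengths, in $R$ and in $R[Z]$.

\section{Stable domains}\label{sec:stable}

Throughout this section, $R$ is a domain with quotient field $K$.

\begin{definition}
We say that $R$ is \emph{stable} if it is atomic and $\LL(R[Z])=\LL(R)$. (This is unrelated to the stability of ideals.)
\end{definition}

If $R$ is stable, then $R[Z]$ is atomic and has the same unions as $R$. We begin with a standard reduction to the upper halves of the unions, cf.\ \cite{FG}.

\begin{lemma}\label{lem:upper}
Suppose that $\llb k,\ell\rrb\subseteq\UU_k$ whenever $k\le\ell$ and $\ell\in\UU_k$. Then every $\UU_k$ is an interval.
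\end{lemma}

\begin{proof}
Let $i<j<k$ with $i\in\UU_k$; we have to show that $j\in\UU_k$. Some product of $i$ atoms equals a product of $k$ atoms. Multiplying by $j-i$ further atoms, we get $k+j-i\in\UU_j$. By hypothesis $k\in\UU_j$, that is, $j\in\UU_k$.
\end{proof}

Given $\theta\in K^\times$, we set
$$
I_\theta:=\{x\in R^\bullet:x\theta\in R\}
\quad\text{and}\quad
x_\theta:=x(1+\theta Z)\in R[Z],\ \text{for }x\in I_\theta.
$$
An element of $I_\theta$ is \emph{$\theta$-minimal} if none of its proper divisors lies in $I_\theta$. If $\theta\in R$, the $\theta$-minimal elements are the units. If $\theta\notin R$, then $I_\theta$ contains no unit, and every atom in $I_\theta$ is $\theta$-minimal.

\begin{lemma}\label{lem:linear}
Let $\theta\in K^\times$ and $x\in I_\theta$. The following hold:
\begin{enumerate}
\item\label{lin1} $\Ls(x_\theta)=1+\bigcup_h\Ls(x/h)$, where $h$ ranges over the $\theta$-minimal divisors of $x$.
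\item\label{lin2} If $R[Z]$ is atomic, then $x$ has a $\theta$-minimal divisor.
\item\label{lin3} If $\theta\notin R$ and $a\in I_\theta$ is an atom dividing $x$, then $1+\Ls(x/a)\subseteq\Ls(x_\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a decomposition of $x_\theta$ in $R[Z]$, exactly one factor is non-constant. If $g$ is the product of the others, that factor is $h_\theta$ with $h=x/g\in I_\theta$. Applying the same remark to $h_\theta$, we see that $h_\theta$ is an atom if and only if $h$ is $\theta$-minimal. This gives \ref{lin1}, and the rest follows.
\end{proof}

The next proposition is the key to the paper. It rests on the observation that a relation $aa'=c'c$ in $R$ yields the relation $(a+cZ)\,a'=(c'+a'Z)\,c$ in $R[Z]$, in which the factors of $c'$ have been glued together.

\begin{proposition}\label{prop:interpolation}
Assume $R[Z]$ is atomic. Let $x\in R^\bullet$, let $a$ be an atom dividing $x$, and let $\ell\in\Ls(x)$. Then there is $m\in\Ls(x/a)$ with the following property: For every $n\in\llb m+1,\ell\rrb$, there exists $\theta\in K\setminus R$ such that $a\in I_\theta$ and $n\in\Ls(x_\theta)$.
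\end{proposition}

\begin{proof}
Write $x=b_1\cdots b_\ell$ with atoms $b_j$, and put
$$
\theta_j:=b_{j+1}\cdots b_\ell/a,\quad\text{for }j\in\llb0,\ell\rrb.
$$
Then $\theta_0\in R$, $\theta_\ell=1/a$, and $a\in I_{\theta_j}$ for all $j$. We define $\theta_j$-minimal elements $h_j$ recursively, starting with $h_0:=1$. Since $\theta_{j-1}=b_j\theta_j$, we have $h_{j-1}b_j\in I_{\theta_j}$. So, by Lemma \ref{lem:linear}\ref{lin2}, we can write
$$
h_{j-1}b_j=g_jh_j,
$$
with $g_j\in R^\bullet$ and $h_j$ a $\theta_j$-minimal element. Pick $e_j\in\Ls(g_j)$, and set $m_j:=e_1+\cdots+e_j+\ell-j$. From $x=h_j\,g_1\cdots g_j\,b_{j+1}\cdots b_\ell$ and Lemma \ref{lem:linear}\ref{lin1}, we obtain
$$
m_j\in\Ls(x/h_j)\quad\text{and}\quad m_j+1\in\Ls(x_{\theta_j}).
$$
As $I_{\theta_\ell}=aR^\bullet$, the element $h_\ell$ is associated with $a$. Hence $m:=m_\ell$ lies in $\Ls(x/a)$.

Now let $n\in\llb m+1,\ell\rrb$. We have $m_0=\ell$ and $m_j\ge m_{j-1}-1$ for all $j\ge1$, so $m_j=n-1$ for some $j$. It remains to check that $\theta_j\notin R$. Otherwise $\theta_0,\ldots,\theta_j\in R$, so that $h_0,\ldots,h_j$ are units and $g_1,\ldots,g_j$ are atoms. But then $m_j=\ell$, a contradiction.
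\end{proof}

\begin{theorem}\label{th:stable-unions}
If $R$ is stable, then every $\UU_k(R)$ is an interval.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:upper} by induction on $k$, the case $k=1$ being trivial. Let $2\le k\le\ell$ and $k,\ell\in\Ls(x)$. Choose an atom $a$ dividing $x$ with $k-1\in\Ls(x/a)$, and let $m$ be as in Proposition \ref{prop:interpolation}. Then $m\in\UU_{k-1}$, and the induction hypothesis gives
$$
\llb k,m+1\rrb\subseteq1+\UU_{k-1}\subseteq\UU_k.
$$
For each $n\in\llb m+1,\ell\rrb$, the proposition and Lemma \ref{lem:linear}\ref{lin3} provide $\theta$ with $k,n\in\Ls(x_\theta)$. Therefore $n\in\UU_k(R[Z])=\UU_k(R)$.
\end{proof}

For the set of distances, we need to create one new length in a gap without creating others.

\begin{theorem}\label{th:stable-delta}
If $R$ is a stable Mori domain, then $\Delta(R)=\llb1,\sup\Delta(R)\rrb$.
\end{theorem}

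\begin{proof}
Let $2\le d\le\sup\Delta(R)$; we show that $d-1\in\Delta(R)$. Among all pairs $k<\ell$ of consecutive elements of a member of $\LL(R)$ with $\ell-k\ge d$, choose one with $k$ minimal and, subject to this, with $\ell$ minimal. Say that $k,\ell$ are consecutive in $\Ls(x)$, and let $a$ be an atom dividing $x$ with $k-1\in\Ls(x/a)$. Since $1+\Ls(x/a)\subseteq\Ls(x)$, the minimality of $k$ implies $\max\Ls(x/a)=k-1$.

Let $\Theta$ be the set of all $\theta\in K\setminus R$ such that $a\in I_\theta$ and $\Ls(x_\theta)$ meets $\llb k+1,\ell-1\rrb$. It is non-empty, by Proposition \ref{prop:interpolation} with $n=\ell-1$. The ideals $I_\theta\cup\{0\}=R\cap\theta^{-1}R$ are divisorial, so we can choose $\theta\in\Theta$ with $I_\theta$ maximal.

Let $n\in\Ls(x_\theta)\cap\llb k+1,\ell-1\rrb$. Then $n-1\in\Ls(x/h)$ for some $\theta$-minimal divisor $h$ of $x$. Here $h$ is not a unit, and it is not an atom because $n\notin\Ls(x)$. Write $h=bh'$, with $b$ an atom and $h'$ a non-unit, and put $\theta':=b\theta$. The element $h'$ is $\theta'$-minimal. It follows that $\theta'\notin R$ and $n+1\in\Ls(x_{\theta'})$. Moreover, $I_\theta\subsetneq I_{\theta'}$, since $h'\notin I_\theta$. By maximality $\theta'\notin\Theta$, which forces $n=\ell-1$.

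In view of Lemma \ref{lem:linear}\ref{lin3}, this shows that $k$ and $\ell-1$ are consecutive in $\Ls(x_\theta)\in\LL(R)$. The minimality of $\ell$ yields $\ell-1-k<d$, and hence $\ell-1-k=d-1$.
\end{proof}

We turn to the size of the unions. It is governed by the following weak form of Euclid's lemma.

\begin{lemma}\label{lem:euclid}
Let $R$ be stable with $N:=\rho_2(R)<\infty$. If $a$ is an atom, $y\in R^\bullet$, and a product $c$ of $N$ atoms divides $ay$, then some atom divides both $c$ and $y$.
\end{lemma}

\begin{proof}
Otherwise $y+cZ$ is an atom of $R[Z]$. Writing $ay=cc'$, we get $a(y+cZ)=c(c'+aZ)$. So $\UU_2(R[Z])$ contains an integer larger than $N$, which contradicts stability.
\end{proof}

\begin{theorem}\label{th:stable-dichotomy}
Let $R$ be stable, and set $N:=\rho_2(R)$. The following hold:
\begin{enumerate}
\item If $N=\infty$, then $\UU_k=\N_{\ge2}$ for all $k\ge2$.
\item If $N<\infty$, then $\rho_{k+1}\le(N-1)\rho_k+1<\infty$ for all $k\in\N^+$, and $\sup\Delta(R)\le\rho_N-2$.
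\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{th:stable-unions}, $\UU_2=\N_{\ge2}$. So, for $k\ge2$, the interval $\UU_k$ contains $2$ and $k-2+\UU_2$.

(ii) We claim that, if $a$ is an atom and $\sup\Ls(y)\le m\in\N$, then
$$
\sup\Ls(ay)\le(N-1)m+1.
$$
This is clear for $m=0$. Let $m\ge1$ and $ay=b_1\cdots b_\ell$ with atoms $b_j$; we may assume $\ell>N$. By Lemma \ref{lem:euclid}, an atom $g$ divides both $y$ and $c:=b_1\cdots b_N$. Since $N\ge2$, the element $c/g$ is not a unit, and so $a(y/g)=(c/g)\,b_{N+1}\cdots b_\ell$ has a factorization of length at least $\ell-N+1$. As $\sup\Ls(y/g)\le m-1$, induction gives $\ell-N+1\le(N-1)(m-1)+1$. This proves the claim, and with it the inequality for $\rho_{k+1}$. In particular, all sets of lengths are finite.

Call two elements of $\Ls(x)$ \emph{linked} if they can be joined within $\Ls(x)$ by steps of size at most $\rho_N-2$. We show, by induction on $\max\Ls(x)$, that any $k<\ell$ in $\Ls(x)$ are linked. Note that $k\ge2$, so the case $\ell\le N$ is trivial. Otherwise, write $x=b_1\cdots b_\ell$ with atoms $b_j$, let $a$ be an atom dividing $x$ with $k\in1+\Ls(x/a)$, and let $g$ be an atom dividing $x/a$ and $c:=b_1\cdots b_N$. We have $\Ls(c)\subseteq\llb2,\rho_N\rrb$. So, refactoring $c$, we find that $\ell$ is linked to an element of $1+\Ls(x/g)$. By induction, the elements of $1+\Ls(x/g)$ are linked to each other, and so are those of $1+\Ls(x/a)$. These two sets meet, because $ag$ divides $x$.
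\end{proof}

\section{A focus on polynomial rings and complex algebras}\label{sec:polynomial}

We now prove that atomic domains of types \ref{a} and \ref{b} are stable, by substituting a sufficiently general element of $R$ for $Z$. We need two classical facts, in which $F_0\subseteq F$ are algebraically closed fields.

\smallskip
\noindent\emph{Bertini's theorem} \cite[Th\'eor\`eme 6.3]{Jo}. Let $A$ be a finitely generated $F_0$-domain, and let $x,y,z\in A$ generate a subalgebra of dimension at least two. Assume that the characteristic is zero or that $A=F_0[x,y,z]$. Then
$$
(A\otimes_{F_0}F)/(z-\lambda_0-\lambda_1x-\lambda_2y)
$$
is a domain for all $(\lambda_0,\lambda_1,\lambda_2)\in F^3$ outside the zero set of some non-zero polynomial over $F_0$.

\smallskip
\noindent\emph{Rosenlicht's theorem} \cite{Ros}. If $A$ and $B$ are $F_0$-domains, then every unit of the domain $A\otimes_{F_0}B$ has the form $u\otimes v$ with $u\in A^\times$ and $v\in B^\times$.

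\smallskip
We will also use a version, for a single element, of the usual transfer principle \cite[\S\,3.2]{GHK}.

\begin{lemma}\label{lem:transfer}
Let $\varphi:A\to A'$ be a homomorphism of domains, and let $f\in A$ with $\varphi(f)\ne0$. Suppose that the following hold for every divisor $E$ of $f$:
\begin{enumerate}
\item If $\varphi(E)$ is a unit, then so is $E$.
\item If $\varphi(E)=gh$ in $A'$, then $E=GH$ for some $G,H\in A$ with $\varphi(G)$ associated with $g$.
\end{enumerate}
Then $\Ls_A(f)=\Ls_{A'}(\varphi(f))$.
\end{lemma}

\begin{proof}
The hypotheses imply that a divisor $E$ of $f$ is an atom if and only if $\varphi(E)$ is. So factorizations of $f$ map to factorizations of $\varphi(f)$, and those of $\varphi(f)$ lift by repeated use of (ii).
\end{proof}

\begin{proposition}\label{prop:type-a}
If $R$ is of type \ref{a}, then $\LL(R[Z])=\LL(R)$.
\end{proposition}

\begin{proof}
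Absorbing all variables but two into the coefficients, we have $R=D[X,Y]$. If $D$ is finite, it is a field, and both systems consist of all the singletons. So let $D$ be infinite, and let $F$ be an algebraic closure of its quotient field.

Let $f\in R[Z]$ be non-zero, let $P_1,\ldots,P_s$ be its irreducible factors in $F[X,Y,Z]$, and fix an integer $n>\max(1,\deg_Yf)$. The polynomials $P_i(X,Y,Y^n+Z)$ are irreducible, and $D^3$ is Zariski dense in $F^3$. Applying Bertini's theorem to the surfaces they define, we find $\lambda_0,\lambda_1,\lambda_2\in D$ such that, for
$$
\zeta:=Y^n+\lambda_0+\lambda_1X+\lambda_2Y,
$$
all the $P_i(X,Y,\zeta)$ are irreducible in $F[X,Y]$.

Let $\varphi$ be the substitution $Z\mapsto\zeta$, and let $W$ be the set of all $G\in F[X,Y,Z]$ with $\deg_YG<n$. Since $\zeta\in D[X][Y]$ is monic of degree $n$, the $\zeta$-adic expansion shows that $\varphi$ maps $W$ bijectively onto $F[X,Y]$, and $W\cap R[Z]$ bijectively onto $R$.

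Now let $E$ divide $f$ in $R[Z]$, and suppose $\varphi(E)=gh$ with $g,h\in R$. By unique factorization over $F$, there are $G,H\in F[X,Y,Z]$ with $E=GH$, $\varphi(G)=g$, and $\varphi(H)=h$. Both divide $f$, so they lie in $W$, and therefore in $R[Z]$. If $\varphi(E)$ is a unit, it is a constant, and then $E=\varphi(E)$. Lemma \ref{lem:transfer} yields $\Ls(f)=\Ls(\varphi(f))\in\LL(R)$.
\end{proof}

\begin{proposition}\label{prop:type-b}
If $R$ is of type \ref{b}, then $\LL(R[Z])=\LL(R)$.
\end{proposition}

\begin{proof}
Let $f\in R[Z]$ be non-zero. After replacing $F_0$ by the algebraic closure of a finitely generated extension in $F$, and extending $R_0$ accordingly, we may assume $f\in R_0[Z]$. Let $K_0$ be the quotient field of $R_0$, and put $S:=K_0\otimes_{F_0}F\supseteq R$. Choose $x,y\in R_0$ algebraically independent over $F_0$, and $\lambda_0,\lambda_1,\lambda_2\in F$ algebraically independent over $F_0$. Let
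$$
\zeta:=Z\quad\text{or}\quad\zeta:=\lambda_0+\lambda_1x+\lambda_2y,
$$
and let $\varphi:K_0[Z]\to S[Z]$ be the substitution $Z\mapsto\zeta$. In both cases we have:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\varphi$ is injective, and $\varphi(G)\in R[Z]$ only if $G\in R_0[Z]$.
\item If $P\in K_0[Z]$ is irreducible, then $\varphi(P)$ is a prime element of $S[Z]$.
\end{enumerate}
To see (1), extend the monomials in the $\lambda_i$ to an $F_0$-basis of $F$. This is a basis of $R$ over $R_0$ and of $S$ over $K_0$, and the $j$-th coefficient of $G$ is the coordinate of $\varphi(G)$ at $Z^j$ or at $\lambda_0^j$, respectively. As for (2), let $L=K_0(z)$, where $z$ is a root of $P$. Then $S[Z]/(P)=L\otimes_{F_0}F$ is a domain, which settles the first case. In the second case,
$$
S/(P(\zeta))\cong(L\otimes_{F_0}F)/(z-\lambda_0-\lambda_1x-\lambda_2y).
$$
Writing $L$ as the union of its finitely generated $F_0$-subalgebras containing $x,y,z$, we infer from Bertini's theorem that this ring is a direct limit of domains, and hence a domain.

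Let $E$ divide $f$ in $R_0[Z]$, and suppose $\varphi(E)=gh$ in $R[Z]$. By Rosenlicht's theorem, $S^\times=K_0^\times F^\times$. So (2) gives $E=GH$ in $K_0[Z]$ and $\mu\in F^\times$ with $g=\mu\varphi(G)$ and $h=\mu^{-1}\varphi(H)$. By (1), $G,H\in R_0[Z]$. If $\varphi(E)$ is a unit of $R[Z]$, then $E\in K_0$ by (2), and $E^{-1}\in R_0$ by (1). Thus Lemma \ref{lem:transfer} applies to $\varphi:R_0[Z]\to R[Z]$ for both choices of $\zeta$, and
\[
\Ls_{R[Z]}(f)=\Ls_{R_0[Z]}(f)=\Ls_R\bigl(f(\lambda_0+\lambda_1x+\lambda_2y)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dichotomy}, and of Theorem \ref{th:main} in cases \ref{a} and \ref{b}]
By Propositions \ref{prop:type-a} and \ref{prop:type-b}, $R$ is stable. So it suffices to apply Theorems \ref{th:stable-unions}, \ref{th:stable-delta}, and \ref{th:stable-dichotomy}.
\end{proof}

\begin{examples}\label{exa:list}
(1) If $D$ satisfies the ascending chain condition on principal ideals, then so does $D[X,Y]$, which is therefore atomic. This covers every Noetherian domain $D$, whatever the unions of $D$ itself may be.

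(2) Let $R$ be a countably generated $\mathbf C$-domain of transcendence degree at least two. It has a countable basis containing $1$, whose structure constants lie in a countable algebraically closed field $F_0\subseteq\mathbf C$. Taking for $R_0$ the $F_0$-span of this basis, we see that $R$ is of type \ref{b}. In particular, our results apply to every subalgebra of $\mathbf C[X_1,\ldots,X_n]$ of transcendence degree at least two, such as a ring of invariants, whether finitely generated or not. (These subalgebras are atomic for degree reasons.)

(3) Let $M$ be a commutative, cancellative, torsion-free monoid of rank at least two and of any cardinality. Then $\mathbf C[M]=\overline{\mathbf Q}[M]\otimes_{\overline{\mathbf Q}}\mathbf C$ is of type \ref{b}, so its unions are intervals whenever it is atomic.
\end{examples}

\section{A focus on finitely generated domains}\label{sec:fg}

In this section, $R$ is of type \ref{c}, with quotient field $K$. Its integral closure $A$ is a finite $R$-module, and we let $\mf f\ne0$ be the conductor. Recall that the height and the coheight of a prime of $R$ or $A$ add up to $\dim R$; in particular, contraction from $A$ to $R$ preserves heights. A \emph{prime divisor} is a height-one prime $\mf q$ of $A$, with valuation $v_{\mf q}$, and we write $\dv x:=\sum_{\mf q}v_{\mf q}(x)\,\mf q$ for $x\in K^\times$.

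We need an analogue of Dirichlet's theorem, close to the results of Kainrath \cite{Ka2}. We derive it from the following case of a theorem of Bodin, D\`ebes, and Najib \cite[Theorem 1.1]{BDN}: Let $C=B[t_1,\ldots,t_n]$, where $n\ge1$ and $B$ is $\Z$ or a polynomial ring in one variable over a field. If $\chi\in C[T]$ is irreducible and of positive degree in $T$, then there are $M\in C$ of arbitrarily large degree for which $\chi(M)$ is irreducible in $C$.

\begin{lemma}\label{lem:dirichlet}
Let $y,z\in K^\times$, and let $\Sigma$ be a finite set of prime divisors. Then there are $r\in A$ and a prime divisor $\mf q\notin\Sigma$ such that $\dv(y+rz)=\min(\dv y,\dv z)+\mf q$.
\end{lemma}

\begin{proof}
Put $\phi:=y/z$. Adding an element of $A$ does not change the divisor of poles of $\phi$. So it is enough to find $r\in A$ such that the divisor of zeros of $\phi+r$ is a prime divisor outside $\Sigma$.

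A separating transcendence basis contained in $A$ gives a subring $C\subseteq A$ of the above form such that $K$ is finite and separable over the quotient field $K'$ of $C$. (It is here that we use $\dim R\ge2$.) Choose a non-zero $s\in C$, lying in every member of $\Sigma$, such that $A[1/s]$ is finite over $C[1/s]$. By prime avoidance, there is $u\in A$ such that, for each prime divisor $\mf p\ni s$, we have $u\in\mf p$ if and only if $v_{\mf p}(\phi)\le0$. Then no element of $\phi+u+sA$ has a zero at a prime divisor containing $s$.

Let $\beta\in A$ be a primitive element of $K/K'$. For a suitable $g\in C$, the element $\eta:=(\phi+u)/s+g\beta$ is primitive too. Let $\chi\in C[T]$ be irreducible with $\chi(\eta)=0$, and choose $M\in C$ such that $\chi(M)$ is irreducible and of too large a degree to divide $s$. For each prime $\pi\nmid s$ of $C$, the polynomial $\chi(T+M)$ is non-zero modulo $\pi$, and its roots are the conjugates of $\eta-M$. By Gauss's lemma, the valuation of its constant term is the sum of the positive valuations of its roots. That is,
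$$
v_\pi(\chi(M))=\sum_{\mf q\mid\pi}f_{\mf q}\max\bigl(0,v_{\mf q}(\eta-M)\bigr),
$$
where $f_{\mf q}$ is the residue degree. The left-hand side is $1$ for one prime $\pi$ and $0$ for all the others. Hence $s(\eta-M)\in\phi+u+sA$ has exactly one zero, which is simple and does not contain $s$.
\end{proof}

The argument now splits according to the height of the conductor. In the first case, we follow the method of \cite{FG,GY}, with a congruence condition added.

\begin{proposition}\label{prop:small-conductor}
If no prime divisor contains $\mf f$, then all $\UU_k(R)$ are intervals and $\Delta(R)=\llb1,\sup\Delta(R)\rrb$.
\end{proposition}

\begin{proof}
For $x\in R^\bullet$, put $\Omega(x):=\sum_{\mf q}v_{\mf q}(x)$; this is zero if and only if $x\in R^\times$. We claim that, whenever $k<\ell$ lie in $\Ls(x)$, there is $x'\in R^\bullet$ with
\begin{equation}\label{eq:merge}
\Omega(x')<\Omega(x),\quad k\in\Ls(x'),\quad\max\Ls(x')\ge\ell-1,\quad\Ls(x')\subseteq\Ls(x)\cup(\Ls(x)-1).
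\end{equation}

Write $x=a_1\cdots a_k$ with atoms $a_i$. Since $\Omega(x)\ge\ell>k$, we may assume $\dv a_1\ge E:=\mf p_1+\mf p_2$, for two (possibly equal) prime divisors. Let $\mf a:=\{t\in K^\times:\dv t\ge-E\}\cup\{0\}$. By hypothesis, the fractional ideals $\mf{fa}$ and $\mf a$ have the same localizations at $\mf p_1$ and $\mf p_2$. So there is $z\in\mf{fa}$ with $\min(0,\dv z)=-E$, and Lemma \ref{lem:dirichlet} gives $P\in1+\mf{fa}$ with $\dv P=\mf q-E$ and $v_{\mf q}(x)=0$.

Call $h\in A^\bullet$ \emph{good} if $\dv h\ge E$. If $h$ is good, then $hP-h\in\mf f$, so that
$$
hP\in R\iff h\in R.
$$
Put $x':=xP\in R$, and note that $\Omega(x')=\Omega(x)-1$. In any decomposition of $x'$ or $a_1P$ in $R$, exactly one factor lies in $\mf q$, and it has the form $hP$ for a good $h\in R$. Consequently, $a_1P$ is an atom and $k\in\Ls(x')$.

If a product of two or more atoms is good, then so is the product of some two of them. This has two consequences. First, $x'$ is a product of $\ell-1$ non-units. Second, if $h\in R$ is good and $hP$ is an atom, then $\Ls(h)\subseteq\{1,2\}$. Together, they give the rest of \eqref{eq:merge}.

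Now let $k<n\le\ell$ with $\ell\in\UU_k$. Choose $x$ with $k\in\Ls(x)$, $\max\Ls(x)\ge n$, and $\Omega(x)$ minimal. By \eqref{eq:merge}, $\max\Ls(x')=n-1$, and so $n-1\in\UU_k$. Thus Lemma \ref{lem:upper} applies.

Finally, let $2\le d\le\sup\Delta(R)$. Choose $x$ with $\Omega(x)$ minimal such that $\Ls(x)$ has consecutive elements $k<\ell$ with $\ell-k\ge d$. By \eqref{eq:merge}, $k$ has a successor $\ell'\ge\ell-1$ in $\Ls(x')$. By minimality $\ell'-k<d$, and hence $d-1=\ell'-k\in\Delta(R)$.
\end{proof}

In the second case, we reduce to Kainrath's theorem \cite{Ka1}: If $\Gamma$ is an infinite abelian group, then every non-empty finite subset of $\N_{\ge2}$ is a set of lengths of the monoid of zero-sum sequences over $\Gamma$. See \cite{CFW} for a result of the same kind on affine semigroup rings.

\begin{proposition}\label{prop:large-conductor}
If some prime divisor contains $\mf f$, then every non-empty finite subset of $\N_{\ge2}$ belongs to $\LL(R)$.
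\end{proposition}

\begin{proof}
Let $S\subseteq R$ be the complement of the union of the height-one primes of $R$ containing $\mf f$. The rings $R_S\subsetneq A_S$ are semilocal, and we put $\Gamma:=A_S^\times/R_S^\times A^\times$.

\smallskip
\textsc{Step 1:} \emph{$\Gamma$ is infinite.} Let $\mf p\supseteq\mf f$ be a height-one prime of $R$, with residue field $\kappa$. By Nakayama's lemma, the $\kappa$-algebra $V:=A\otimes_R\kappa$ has dimension at least two. Let $C$ be obtained from $R/\mf p$ by inverting a non-zero element, chosen so that $V_C:=A\otimes_RC$ is free over $C$ with a basis beginning with $1,\beta$.

Suppose $\Gamma$ is finite. The map $A_S^\times\to V^\times$ is onto, so $V^\times/\kappa^\times V_C^\times$ is finite. After inverting one more element, we may assume $V^\times=\kappa^\times V_C^\times$. For all but finitely many $\lambda\in C$, we then have $\lambda+\beta=\mu u$ with $\mu\in\kappa^\times$ and $u\in V_C^\times$. The coordinates of $u$ generate the unit ideal of $C$, and so do those of $\lambda+\beta$. Hence $\mu\in C^\times$ and $\lambda+\beta\in V_C^\times$.

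As $\dim C\ge1$, the ring $C$ is finitely generated over a subring $B$ which is $\Z$ or a polynomial ring in one variable over a field. By the Nullstellensatz, there is a $B$-homomorphism $\sigma$ from $V_C$ to a finite extension $L$ of the quotient field of $B$, and its image is integral over $B[1/b]$ for some non-zero $b\in B$. So the non-constant polynomial $\operatorname{Norm}_L(T+\sigma(\beta))$ takes values in $B[1/b]^\times$ at all but finitely many points of $B$. This is impossible: By Euclid's argument, infinitely many primes of $B$ divide non-zero values of a non-constant polynomial.

\smallskip
\textsc{Step 2:} \emph{Prime elements in all classes.} Take a primary decomposition of the submodule $R$ of $A$. The components belonging to height-one primes intersect in $R_S\cap A$. So there is an ideal $\mf e$ of $R$, contained in no height-one prime, such that
\begin{equation}\label{eq:embedded}
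\mf eA\cap R_S\subseteq R.
\end{equation}
Let $\gamma\in\Gamma$. Since $\mf e$ meets $S$, we can represent $\gamma$ by some $y\in\mf eA\cap A_S^\times$. No prime divisor contains both $y$ and $\mf{ef}$, so there is a non-zero $z\in\mf{ef}$ with $\min(\dv y,\dv z)=0$. By Lemma \ref{lem:dirichlet}, some $\pi_\gamma\in y+zA$ is a prime element of $A$. It lies in $\mf eA$, and it represents $\gamma$, because $\pi_\gamma/y\in1+\mf f_S\subseteq R_S^\times$.

\smallskip
\textsc{Step 3:} \emph{Conclusion.} Let $\gamma_1,\ldots,\gamma_n$ be a non-empty zero-sum sequence over $\Gamma$. There is $u\in A^\times$ such that $x:=u\pi_{\gamma_1}\cdots\pi_{\gamma_n}\in R_S^\times$, and $x\in R$ by \eqref{eq:embedded}. Every divisor of $x$ in $R$ lies in $R_S^\times$, so it corresponds, up to a unit of $A$, to a zero-sum subsequence. Conversely, a partition into non-empty zero-sum subsequences yields, after distributing units of $A$, a decomposition of $x$ into factors in $\mf eA\cap R_S^\times\subseteq R$. Hence $\Ls(x)$ is the set of lengths of the sequence, and Kainrath's theorem finishes the proof.
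\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in case \ref{c}]
Either Proposition \ref{prop:small-conductor} applies, or Proposition \ref{prop:large-conductor} shows that $\UU_k(R)=\N_{\ge2}$ for all $k\ge2$ and $\Delta(R)=\N^+$.
\end{proof}

\section{Polynomial rings with prescribed elasticity}\label{sec:realization}

Fix $\alpha$ as in Theorem \ref{th:realization}, and put $\Lambda:=\Z+\alpha\Z$. All we need of $\alpha$ is that $\alpha\ge1$ and that every element of $\Lambda$ larger than $\alpha$ is at least $2$. We build $D$ by repeatedly adjoining generic divisors, in the spirit of \cite{Ro}, while keeping control of a valuation.

\begin{definition}
An \emph{admissible triple} $(D,w,a)$ consists of a countable, integrally closed, local domain $(D,\mf m)$, a $\Lambda$-valued valuation $w$ of its quotient field, and an element $a\in D$, such that:
\begin{enumerate}[label={\rm(\textsc a\arabic*)}]
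\item $w\ge0$ on $D$ and $w\ge1$ on $\mf m$.
\item $w(a)=\alpha$ and $a\notin\mf m^2+D_{>\alpha}$, where $D_{>\alpha}:=\{x\in D:w(x)>\alpha\}$.
\end{enumerate}
For a non-zero finitely generated ideal $J$ of $D$, we let $w(J)$ be the minimum of $w$ on $J$.
\end{definition}

\begin{lemma}\label{lem:extension}
Let $(D,w,a)$ be admissible, let $J$ be a non-zero finitely generated ideal with $w(J)>\alpha$, and set $m:=\lfloor w(J)\rfloor\ge2$. Then there are an admissible triple $(D',w',a)$ extending $(D,w,a)$ and elements $u_1,\ldots,u_{m-1}$ of the maximal ideal $\mf m'$ of $D'$ such that $J\subseteq u_1\cdots u_{m-1}\mf m'$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_{m-1}$ be indeterminates, and extend $w$ by $w'(\sum_\gamma c_\gamma u^\gamma):=\min_\gamma(w(c_\gamma)+\sum_i\gamma_i)$. Let $V$ range over the valuation overrings of $D$, and put $J_n:=\bigcap_VJ^nV$ for $n\in\N$. Then $J_0=D$, and $w\ge nw(J)$ on $J_n$. Define
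$$
T:=\bigoplus_{\gamma\in\Z^{m-1}}J_{n(\gamma)}u^\gamma,\quad\text{where }n(\gamma):=\max(0,-\gamma_1,\ldots,-\gamma_{m-1}).
$$
Write $JV=x_VV$. Then $T$ is the intersection of the Laurent polynomial rings $V[u_1^{\pm1},\ldots,u_{m-1}^{\pm1}]$ and of those obtained from them by replacing one variable $u_i$ with $u_i/x_V$. So $T$ is an integrally closed domain, and it contains $u_1,\ldots,u_{m-1}$ and $J(u_1\cdots u_{m-1})^{-1}$.

For $\gamma\ne0$ and $n=n(\gamma)$, the values of $w'$ on $J_nu^\gamma$ are at least
$$
nm+\sum_i\gamma_i=n+\sum_i(n+\gamma_i)\ge1.
$$
Hence $\mf n:=\{t\in T:w'(t)>0\}$ is the sum of $\mf m$ and all the components of non-zero degree. It is a maximal ideal, and $D':=T_{\mf n}$ satisfies (\textsc a1) and the required inclusion.

To check (\textsc a2), consider the graded ideal $\mf b:=\mf n^2+T_{>\alpha}$. For $\gamma\ne0$, we have $n(\gamma)+n(-\gamma)\ge1$, and so $J_{n(\gamma)}J_{n(-\gamma)}\subseteq D_{>\alpha}$. Thus the component of degree zero of $\mf b$ is $\mf m^2+D_{>\alpha}$, and $a\notin\mf b$. As $\mf b$ is $\mf n$-primary, it follows that $a\notin\mf bD'=\mf m'^2+D'_{>\alpha}$.
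\end{proof}

\begin{proof}[Proof of Theorem \ref{th:realization}]
Let $a$ be an indeterminate. The ring $D_0:=\mathbf Q[a]_{(a)}$, with its valuation normalized by $w(a)=\alpha$, gives an admissible triple, and unions of countable chains of admissible triples are admissible. Given $D_i$, enumerate its non-zero finitely generated ideals $J$ with $w(J)>\alpha$, apply Lemma \ref{lem:extension} to their extensions one after the other, and let $D_{i+1}$ be the union. Then $D:=\bigcup_iD_i$ gives an admissible triple with the following property:
\begin{equation}\label{eq:split}
\text{If $J\ne0$ is finitely generated and $w(J)>\alpha$, then $J\subseteq u_1\cdots u_{\lfloor w(J)\rfloor-1}\mf m$ for some $u_i\in\mf m$.}
\end{equation}

Let $R$ be a polynomial ring over $D$, let $K$ be the quotient field of $D$, and extend $w$ to polynomials by taking the minimum over the coefficients. The function $w+\deg$ is additive on $R^\bullet$ and at least $1$ on non-units, so $R$ is atomic.

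We claim that every atom $f$ with $w(f)=0$ is prime. Since $D$ is integrally closed, Gauss's lemma in its valuation overrings shows that, if $g,h$ are polynomials over $K$ with $gh\in R$, then every product of a coefficient of $g$ with a coefficient of $h$ lies in $D$. Suppose $f=gh$ over $K$, and scale $g$ so that one of its coefficients of least value is $1$. Then $h\in R$ and $w(h)=0$. So $h$ has a unit coefficient, and $g\in R$. Thus $f$ is irreducible over $K$. Also, $f$ has a unit coefficient, so it divides an element of $R$ as soon as it does so over $K$. This proves the claim.

Every other atom $f$ satisfies $1\le w(f)\le\alpha$, by (\textsc a1) and by \eqref{eq:split} applied to the ideal of its coefficients. Consider an equality between a product of $k$ atoms and a product of $\ell$ atoms. Cancelling the atoms of value zero, say $s$ on each side, and comparing values, we get $\ell-s\le(k-s)\alpha$. Hence $\rho_k(R)\le\lfloor k\alpha\rfloor$.

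On the other hand, $a$ is an atom by (\textsc a2), and for $k\ge2$ we infer from \eqref{eq:split} that $a^k$ is a product of $\lfloor k\alpha\rfloor$ non-units. So $\rho_k(R)=\lfloor k\alpha\rfloor$ for $k\ge2$, and the elasticity of $R$ is $\alpha$. If $R$ has at least two variables, Theorem \ref{th:main} shows that, for $2\le j\le k$, we have $j\in\UU_k(R)$ if and only if $k\in\UU_j(R)$, if and only if $k\le j\alpha$. This is the stated formula.

Lastly, an atomic domain of type \ref{a} or \ref{b} with elasticity less than $3/2$ has $\rho_2=2$. By Theorem \ref{th:dichotomy}, it then has $\rho_k=k$ for all $k$, and its elasticity is $1$.
\end{proof}

We do not know whether the numbers $2-1/n$ are the only elasticities of stable domains below $2$.

\end{document}
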